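\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title[Sharper a priori bounds]{Sharper A Priori Bounds for the Vorticity
and Velocity of Axis Symmetric Navier-Stokes Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r$ be the distance to the axis. We prove that finite energy, axis
symmetric solutions of the 3 dimensional Navier-Stokes equations satisfy
$|\omega_r|+|\omega_z|=o(r^{-11/4}|\ln r|^{1/2})$ if $rv_\theta$ is
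initially bounded. The best earlier exponent we know of is $17/2$. With no
hypothesis on the swirl we prove $|\omega_\theta|=o(r^{-7/2})$ and
$|v|=o(r^{-2})$; these bounds were known only with logarithmic losses and
for bounded $rv_\theta$. All three bounds follow from estimates in a hollow
cylinder. Examples show that in those estimates the exponents $7/2$ and $2$
are optimal, and that $11/4$ cannot be lowered below $5/2$.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $v$ and pressure $p$ of a viscous incompressible fluid in
$\R^3$ obey the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tv+(v\cdot\nabla)v+\nabla p-\Delta v=0,\qquad \Div v=0 .
\end{equation}
In cylindrical coordinates, $x=(r\cos\theta,r\sin\theta,z)$, we write
$v=v_re_r+v_\theta e_\theta+v_ze_z$, where
\[
e_r=(\cos\theta,\sin\theta,0),\quad e_\theta=(-\sin\theta,\cos\theta,0),
\quad e_z=(0,0,1),
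\]
and we decompose the vorticity $\omega=\Curl v$ in the same way. A solution
is axis symmetric if $v_r,v_\theta,v_z$ and $p$ do not depend on $\theta$.

When the swirl $v_\theta$ vanishes, such solutions stay smooth for all time,
by the work of O.~A. Ladyzhenskaya \cite{L} and M.~R. Ukhovskii \&
V.~I. Yudovich \cite{UY}; see also \cite{LMNP}. With swirl this is an open
problem. Regularity follows from the bound $|v|\le C/r$, as shown by
C.-C. Chen, R.~M. Strain, T.-P. Tsai \& H.-T. Yau \cite{CSTY} and G. Koch,
N. Nadirashvili, G. Seregin \& V. \v Sver\'ak \cite{KNSS}. It also follows
from a logarithmic decay of $rv_\theta$ at the axis; see Z. Lei \&
Q.~S. Zhang \cite{LZ}, D. Wei \cite{W} and S. Palasek \cite{P}.

Our subject is the pointwise bounds that hold without such conditions on the
solution. Assuming that the initial velocity satisfies $v_0\in L^2$ and
$rv_{0,\theta}\in L^\infty$, J. Burke \& Q.~S. Zhang \cite{BZ} proved that,
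near the axis,
\[
|\omega_\theta|\le Cr^{-5},\qquad |\omega_r|+|\omega_z|\le Cr^{-10}.
\]
Under the same assumptions Z. Lei, E.~A. Navas \& Q.~S. Zhang \cite{LNZ}
(see also the dissertation \cite{N}) used the fact that the problem is
two dimensional away from the axis to obtain
\begin{equation}\label{known1}
|\omega_\theta|\le Cr^{-7/2}|\ln r|,\qquad |v|\le Cr^{-2}|\ln r|^{1/2}.
\end{equation}
Later Z. Zhang \& C. Tong \cite{ZT} carried this reduction over to the other
two components and reached
\begin{equation}\label{known2}
|\omega_r|+|\omega_z|\le Cr^{-17/2}|\ln r| .
\end{equation}
These are the best bounds we know of.

We lower the exponent in \eqref{known2} to $11/4$; the scaling invariant
value is $2$. In \eqref{known1} we replace the logarithms by factors that
tend to zero, and we remove the assumption on $rv_{0,\theta}$. We then show
that no local argument can lower the two exponents in \eqref{known1}.

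Here is the main theorem.

\begin{theorem}\label{main}
Let $v$ be a smooth, axis symmetric Leray-Hopf solution of \eqref{NS} in
$\R^3\times(0,T)$ with initial data $v_0\neq0$. Put
\[
E=\|v_0\|_{L^2(\R^3)}^2,\qquad
M=\|rv_{0,\theta}\|_{L^\infty(\R^3)}\in[0,\infty],
\]
and, for $0<\rho\le E$,
\[
\eps(\rho)=\Big(\frac{\rho}{E}\Big)^{1/2}
+\Big(\frac1E\int_0^T\!\!\int_{\{\rho/2\le r\le2\rho\}}
|\nabla v|^2\,dx\,dt\Big)^{1/2}.
\]
There is an absolute constant $C$ such that, at every $(x,t)$ with
$0<r\le E$ and $r^3/E\le t<T$:
\begin{itemize}
\item[(i)] $\displaystyle|\omega_\theta|\le
C\eps(r)\frac{E^{3/2}}{r^{7/2}}$;
\smallskip
\item[(ii)] $\displaystyle|v|\le C\eps(r)^{1/2}\frac{E}{r^{2}}$;
\smallskip
\item[(iii)] $\displaystyle|\omega_r|+|\omega_z|\le
C\eps(r)^{1/2}\min\Big\{M,\frac Er\Big\}\frac{E^{3/4}}{r^{11/4}}
\ln^{1/2}\Big(e+\frac Er\Big)$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
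The energy inequality gives $\eps\le2$, $\eps(\rho)\to0$ as $\rho\to0$, and
$\int_0^E\eps(\rho)^2\rho^{-1}d\rho\le4$. Replacing $\eps$ by $2$, we get
bounds that depend on the data only through $E$ and $M$. Even if $M=\infty$,
part (iii) gives the exponent $15/4$.
\end{remark}

To state the local results, denote hollow cylinders by
\[
C_{\alpha,\beta,R}=\{x\in\R^3:\ \alpha R\le r\le\beta R,\ |z|\le\beta R\}.
\]
The letters $C$ and $c$ stand for positive absolute constants, which may
change from line to line.

\begin{theorem}\label{local}
Let $v$ be a smooth, axis symmetric solution of \eqref{NS} in
$P=C_{1,4,R}\times[-\tau,0]$. Suppose that $K,D>0$ satisfy
\[
\sup_{-\tau\le t\le0}\int_{C_{1,4,R}}|v|^2dx\le K,\qquad
\iint_P|\nabla v|^2dx\,dt\le D,\qquad
\tau\le\min\Big\{R^2,\frac{R^3}{K}\Big\}.
\]
Put
\[
W=\frac{D^{1/2}}{R^{1/2}\tau},\quad V=\frac{(KD)^{1/4}}{(R\tau)^{1/2}},\quad
H=W+\frac1\tau,\quad \Lambda=\min\Big\{V,\ \sup_P|v_\theta|\Big\}.
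\]
Then, in $C_{2,3,R}$ at time $0$:
\begin{itemize}
\item[(i)] $|\omega_\theta|\le CW$;
\item[(ii)] $|v|\le C(V+K^{1/2}R^{-3/2})$;
\item[(iii)] $|\omega_r|+|\omega_z|\le
C\Lambda\big(H\ln(e+R^2H)\big)^{1/2}$.
\end{itemize}
\end{theorem}

For $K=D=1$, $R\le\frac12$ and $\tau=R^3$, the right hand sides are at most
$CR^{-7/2}$, $CR^{-2}$ and $CR^{-11/4}|\ln R|^{1/2}\sup_P|rv_\theta|$. The
first two are attained.

\begin{theorem}\label{sharp}
There are arbitrarily small $R>0$ for which \eqref{NS} has a smooth, axis
symmetric solution $v$ in $P=C_{1,4,R}\times(-\infty,0]$ with
\[
\sup_{t\le0}\int_{C_{1,4,R}}|v|^2dx+\iint_P|\nabla v|^2dx\,dt\le1,\qquad
0<\sup_P|rv_\theta|\le1,
\]
such that, at time $0$,
\[
\max_{C_{2,3,R}}|\omega_\theta|\ge\frac{c}{R^{7/2}},\qquad
\max_{C_{2,3,R}}|v|\ge\frac{c}{R^{2}},\qquad
\max_{C_{2,3,R}}|\omega_r|\ge\frac{c}{R^{5/2}}\sup_P|rv_\theta| .
\]
\end{theorem}

\begin{remark}\rm
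Theorem \ref{sharp} limits every argument that, like those of \cite{BZ} and
\cite{LNZ}, uses only the equations, the energy norms and the bound on
$rv_\theta$ in a hollow cylinder. The examples are driven by a force acting
between the cylinder and the axis. They do not show that Theorem \ref{main}
is optimal for solutions in the whole space, which may well be bounded. We
also leave open the best local exponent for $\omega_r$ and $\omega_z$, which
lies between $5/2$ and $11/4$.
\end{remark}

\begin{remark}\rm
The use of the equation for $\omega_\theta/r$ on re-scaled hollow cylinders
comes from \cite{BZ}. The reduction to two dimensions and the passage from
vorticity to velocity come from \cite{LNZ}. Moving a divergence free drift
onto the cut-off function is the device of \cite{Z}; see \cite{SSSZ} for
drifts of critical size. For (iii) we do not iterate on the system for
$(\omega_r,\omega_z)$, as is done in \cite{BZ}. We estimate the gradient of
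$rv_\theta$ in a frame that moves with the fluid, where only the oscillation
of the velocity is felt. Such frames were used for other problems by
L. Caffarelli \& A. Vasseur \cite{CV} and A. Vasseur \cite{V}. The sources
of the construction behind Theorem \ref{sharp} are given in Section 5.
\end{remark}

The remaining sections are:\\
Section 2: Preliminaries\\
Section 3: A priori bounds for $\omega_\theta$ and $v$\\
Section 4: A priori bounds for $\omega_r$ and $\omega_z$\\
Section 5: Lower bounds for the local exponents.

\section{Preliminaries}

Let $b=v_re_r+v_ze_z$. On axis symmetric scalars,
$\nabla=(\partial_r,\partial_z)$ and
$\Delta=\partial_r^2+\frac1r\partial_r+\partial_z^2$. The field $b$ is
divergence free, that is $\partial_r(rv_r)+\partial_z(rv_z)=0$, and
$\Curl b=\omega_\theta e_\theta$. The functions $\Gamma=rv_\theta$ and
$\Omega=\omega_\theta/r$ solve (see \cite[Section 2]{BZ})
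\begin{align}
\partial_t\Gamma+b\cdot\nabla\Gamma-\Delta\Gamma+\frac2r\partial_r\Gamma&=0,
\label{Gamma}\\
\partial_t\Omega+b\cdot\nabla\Omega-\Delta\Omega-\frac2r\partial_r\Omega
&=\partial_z\Big(\frac{\Gamma^2}{r^4}\Big).\label{Omega}
\end{align}
We also have the identities
\begin{gather}
\omega_r=-\frac{\partial_z\Gamma}{r},\qquad
\omega_\theta=\partial_zv_r-\partial_rv_z,\qquad
\omega_z=\frac{\partial_r\Gamma}{r},\label{curl}\\
|\nabla v|^2=|\nabla v_r|^2+|\nabla v_\theta|^2+|\nabla v_z|^2
+\frac{v_r^2+v_\theta^2}{r^2}.\label{grad}
\end{gather}
The number $M$ enters only through the maximum principle for \eqref{Gamma}.

\begin{proposition}[{\cite[Section 3, Proposition 1]{CL}}]\label{maxpr}
If $v$ is as in Theorem \ref{main}, then $|\Gamma|\le M$ in
$\R^3\times(0,T)$.
\end{proposition}

We need the following local form of the Biot-Savart law. Part (a) is a
variant of the estimate by which the velocity is bounded in \cite{LNZ}.

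\begin{lemma}\label{BS}
Let $x_0$ have cylindrical coordinates $(r_0,\theta_0,z_0)$, let
$0<\rho\le r_0/2$, and let $\cB$ be the closed disc of radius $\rho$ about
$(r_0,z_0)$ in the $(r,z)$ plane, with the measure $dr\,dz$. Let $b$ be an
axis symmetric field which is smooth and divergence free for $(r,z)\in\cB$.
Then:
\begin{itemize}
\item[(a)] $|b(x_0)|\le C\rho^{-1}\|b\|_{L^2(\cB)}
+C\rho^{1/2}\|\Curl b\|_{L^4(\cB)}$;
\item[(b)] if $|x-x_0|\le\delta\le\rho/2$, then
\[
|b(x)-b(x_0)|\le C\delta\ln\frac{\rho}{\delta}\,
\big(\rho^{-2}\|b\|_{L^2(\cB)}+\|\Curl b\|_{L^\infty(\cB)}\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By dilation we may take $\rho=1$. On the ball $B=B(x_0,1)\subset\R^3$ we have
$(r,z)\in\cB$ and $|\theta-\theta_0|\le C/r_0$. Hence
$\int_Bg\,dx\le C\int_{\cB}g\,dr\,dz$ for axis symmetric $g\ge0$, and it is
enough to prove (a) and (b) with norms over $B$. Let
\[
b_1(x)=\Curl\int_B\frac{\Curl b(y)}{4\pi|x-y|}\,dy .
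\]
The kernel of this operator is $O(|x-y|^{-2})$, which is locally in
$L^{4/3}$. So $\|b_1\|_{L^\infty(B)}\le C\|\Curl b\|_{L^4(B)}$. The gradient
of the kernel is $O(|x-y|^{-3})$. Splitting the integral at
$|y-x_0|=2\delta$, we get
$|b_1(x)-b_1(x_0)|\le C\delta\ln(1/\delta)\|\Curl b\|_{L^\infty(B)}$.
Finally, $-\Delta b_1=\Curl\Curl b=-\Delta b$ in $B$. Thus $b-b_1$ is
harmonic, and its $C^1$ norm on $B(x_0,\frac12)$ is at most
$C(\|b\|_{L^2(B)}+\|b_1\|_{L^\infty(B)})$.
\end{proof}

Lastly we record the scaling. If $v$ is as in Theorem \ref{local}, then
$\tilde v(x,t)=Rv(Rx,R^2t)$ satisfies the same hypotheses with $1$ in place
of $R$ and with
\begin{equation}\label{scaling}
\begin{gathered}
\tilde K=K/R,\qquad \tilde D=D/R,\qquad \tilde\tau=\tau/R^2,\\
\tilde V=RV,\qquad\tilde\Lambda=R\Lambda,\qquad
\tilde W=R^2W,\qquad\tilde H=R^2H.
\end{gathered}
\end{equation}
Its vorticity is $R^2\omega(Rx,R^2t)$.

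\section{A priori bounds for $\omega_\theta$ and $v$}

In this section and the next we take $R=1$ until the paragraphs on
re-scaling. The hypothesis on $\tau$ then reads
\begin{equation}\label{tau}
\tau\le1,\qquad K\tau\le1 .
\end{equation}
For $0\le s\le1$ define
\[
\Sigma_s=\{(r,z):1+s\le r\le4-s,\ |z|\le4-s\},\qquad
Q_s=\Sigma_s\times[-(1-\tfrac s2)\tau,0].
\]
The rectangles $\Sigma_0$ and $\Sigma_1$ are the cross sections of
$C_{1,4,1}$ and $C_{2,3,1}$. Spatial integrals and norms in this section
refer to $dr\,dz$. In particular
$\|b\|_{L^2(\Sigma_0)}\le K^{1/2}\le\tau^{-1/2}$.

The next lemma says that, on the short time interval \eqref{tau}, equations
\eqref{Gamma} and \eqref{Omega} obey the same mean value inequality as the
heat equation in the plane.

\begin{lemma}\label{DG}
Let $\kappa=\pm2$, $s\in\{0,\frac14\}$ and $q\in\{2,4\}$. If $u$ and $F$ are
smooth and
\begin{equation}\label{lin}
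\partial_tu+b\cdot\nabla u-\Delta u+\frac\kappa r\partial_ru=\partial_zF
\quad\text{in }Q_s,
\end{equation}
then
\[
\sup_{Q_{s+1/4}}|u|\le C\Big(\frac1{\tau^2}\iint_{Q_s}|u|^q\Big)^{1/q}
+C\tau^{1/2}\sup_{Q_s}|F| .
\]
\end{lemma}

\begin{proof}
The argument runs as follows.\\
Step 1: Truncate and cut off.\\
Step 2: Estimate the drift term.\\
Step 3: Estimate the other terms.\\
Step 4: Apply De Giorgi's iteration.

\head{Step 1:} Let $k>0$ satisfy $k\ge\tau^{1/2}\sup_{Q_s}|F|$. For
$j\ge0$ put
\[
k_j=k(1-2^{-j-1}),\quad s_j=s+\tfrac14(1-2^{-j}),\quad
Y_j=\frac1{k^2\tau^2}\iint_{Q_{s_j}}(u-k_j)_+^2 .
\]
Fix $j$ and let $f=(u-k_{j+1})_+$. Choose $0\le\phi\le1$, equal to $1$ on
$Q_{s_{j+1}}$ and vanishing near the bottom and the sides of $Q_{s_j}$, with
\[
|\nabla\phi|\le L,\qquad|\partial_t\phi|\le L/\tau,\qquad L=C2^j\ge1 .
\]
Multiply \eqref{lin} by $f\phi^2r$ and integrate over $\Sigma_{s_j}$. Since
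$\Div b=0$,
\begin{equation}\label{T123}
\frac12\frac{d}{dt}\int f^2\phi^2r+\int|\nabla f|^2\phi^2r=T_1+T_2+T_3,
\end{equation}
where
\begin{align*}
T_1&=\int f^2\phi\,(b\cdot\nabla\phi)\,r,\\
T_2&=\int f^2\phi\,(r\partial_t\phi+\kappa\partial_r\phi)
-2\int f\phi\,(\nabla f\cdot\nabla\phi)\,r,\\
T_3&=-\int F\,(\phi^2\partial_zf+2f\phi\,\partial_z\phi)\,r .
\end{align*}

\head{Step 2:} Apply the planar Sobolev inequality
$\|g\|_2\le C\|\nabla g\|_1$ to $g=\phi f^2$. With norms over
$\Sigma_{s_j}$,
\begin{align*}
|T_1|\le4L\|b\|_2\|\phi f^2\|_2
&\le CL\tau^{-1/2}\big(\|\phi\nabla f\|_2\|f\|_2+L\|f\|_2^2\big)\\
&\le\tfrac14\|\phi\nabla f\|_2^2+CL^2\tau^{-1}\|f\|_2^2 .
\end{align*}
In \cite{LNZ} this term is estimated by the oscillation of the stream
function, which is the source of the logarithms in \eqref{known1}.

\head{Step 3:} Young's inequality gives
\begin{align*}
|T_2|&\le\tfrac14\|\phi\nabla f\|_2^2+CL^2\tau^{-1}\|f\|_2^2,\\
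|T_3|&\le\tfrac14\|\phi\nabla f\|_2^2+CL^2\|f\|_2^2
+Ck^2\tau^{-1}\big|\{f(\cdot,t)>0\}\cap\Sigma_{s_j}\big| .
\end{align*}
Let $m_j$ be the measure of $\{f>0\}\cap Q_{s_j}$. On this set
$u-k_j>2^{-j-2}k$. Therefore
\[
m_j\le4^{j+2}\tau^2Y_j,\qquad\iint_{Q_{s_j}}f^2\le k^2\tau^2Y_j .
\]
Integrating \eqref{T123} in time and using $1\le r\le4$, we find
\begin{equation}\label{cacc}
\sup_t\|\phi f\|_2^2+\iint_{Q_{s_j}}|\nabla(\phi f)|^2\le C4^jk^2\tau Y_j .
\end{equation}

\head{Step 4:} By Ladyzhenskaya's inequality
$\|g\|_4^4\le C\|g\|_2^2\|\nabla g\|_2^2$, the left side of \eqref{cacc}
controls $\|\phi f\|_{L^4(Q_{s_j})}^2$. Hence
\[
k^2\tau^2Y_{j+1}\le m_j^{1/2}\|\phi f\|^2_{L^4(Q_{s_j})}
\le C_18^jk^2\tau^2Y_j^{3/2}
\]
with an absolute constant $C_1$. If $Y_0\le(64C_1)^{-2}$, induction gives
$Y_j\le64^{-j}Y_0$, and so $u\le k$ on $Q_{s+1/4}$. Now
$(u-k/2)_+^2\le(2/k)^{q-2}|u|^q$, whence
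$Y_0\le4k^{-q}\tau^{-2}\iint_{Q_s}|u|^q$. The condition on $Y_0$ therefore
holds as soon as $k\ge C(\tau^{-2}\iint_{Q_s}|u|^q)^{1/q}$. The same
argument applies to $-u$.
\end{proof}

\head{Proof of Theorem \ref{local} (i) and (ii):}
By \eqref{curl} and \eqref{grad},
\[
\sup_t\int_{\Sigma_0}\Gamma^2\le CK,\qquad
\iint_{Q_0}\big(\Gamma^2+|\nabla\Gamma|^2+\Omega^2\big)\le CD .
\]
The inequality $\|g\|_4^4\le C\|g\|_2^2\|g\|_{H^1}^2$ on $\Sigma_0$ yields
$\iint_{Q_0}\Gamma^4\le CKD$. Apply Lemma \ref{DG} to \eqref{Gamma} with
$s=0$, $q=4$ and $F=0$:
\begin{equation}\label{Gbound}
\sup_{Q_{1/4}}|\Gamma|\le C(KD)^{1/4}\tau^{-1/2}=CV .
\end{equation}
Next apply it to \eqref{Omega} with $s=\frac14$, $q=2$ and $F=\Gamma^2/r^4$.
By \eqref{tau} we have $\tau^{1/2}V^2=(K\tau)^{1/2}W\le W$, and so
\begin{equation}\label{Obound}
\sup_{Q_{1/2}}|\omega_\theta|\le4\sup_{Q_{1/2}}|\Omega|
\le CW+C\tau^{1/2}V^2\le CW .
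\end{equation}
This is (i). No assumption on the swirl was needed, because \eqref{Gbound}
is just strong enough to control the source term.

On $Q_{3/4}$, Lemma \ref{BS}(a) and \eqref{Obound} give
$|b|\le C(\rho^{-1}K^{1/2}+\rho W)$ for $0<\rho\le\frac14$. Take
$\rho=\min\{\frac14,K^{1/4}W^{-1/2}\}$ and note that $K^{1/4}W^{1/2}=V$. We
get $|b|\le C(K^{1/2}+V)$. Together with \eqref{Gbound}, this is (ii).

\head{Re-scaling:} For general $R$, apply the above to $\tilde v$. By
\eqref{scaling} we obtain $R^2|\omega_\theta|\le CR^2W$ and
$R|v|\le C(RV+K^{1/2}R^{-1/2})$, as required. \qed

\section{A priori bounds for $\omega_r$ and $\omega_z$}

By \eqref{curl} we have to estimate $\nabla\Gamma$. The bound \eqref{Obound}
makes $b$ log-Lipschitz. In a frame attached to a particle path, the drift
in \eqref{Gamma} is therefore dominated by diffusion on all lengths up to
$(H\ln(e+H))^{-1/2}$. On such lengths the following classical fact applies.

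\begin{lemma}\label{gradlem}
Let $g$ be a smooth solution of $\partial_sg+\beta\cdot\nabla g=\Delta g$ in
$\{|y|\le1\}\times[-1,0]\subset\R^3\times\R$, where $|\beta|\le\beta_0$. Then
$|\nabla g(0,0)|\le C(1+\beta_0)\sup|g|$.
\end{lemma}

\begin{proof}
Let $d(y,s)=1-\max\{|y|,|s|^{1/2}\}$. We may assume that
$G=\max d|\nabla g|$ is positive. Let it be attained at $(y_1,s_1)$, put
$d_1=d(y_1,s_1)$, and let $\rho=\sigma d_1$ with $0<\sigma\le\frac12$. On
$Q=B(y_1,\rho)\times[s_1-\rho^2,s_1]$ we have $d\ge d_1/2$. The interior
gradient estimate for the inhomogeneous heat equation gives
\[
|\nabla g(y_1,s_1)|\le\frac C\rho\sup_Q|g|+C\rho\sup_Q|\beta\cdot\nabla g| .
\]
Thus $G\le C\sigma^{-1}\sup|g|+C\sigma\beta_0G$. Choose
$\sigma=c/(1+\beta_0)$ and absorb the last term.
\end{proof}

\head{Proof of Theorem \ref{local} (iii):}
Let $R=1$. By \eqref{tau}, $H\ge1$ and $K^{1/2}\le\tau^{-1/2}\le H$. Use
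Lemma \ref{BS} with $\rho=\frac14$, together with \eqref{Obound}. If the
$(r,z)$ coordinates of $x_1$ lie in $\Sigma_{3/4}$, if $-\tau/2\le t\le0$,
and if $|x-x_1|\le\delta\le\frac18$, we get
\begin{equation}\label{loglip}
|b(x_1,t)|\le C_2H,\qquad|b(x,t)-b(x_1,t)|\le C_2H\delta\ln(1/\delta).
\end{equation}
Fix an absolute constant $0<c_1\le\frac18$ with $C_2c_1^2\le\frac18$, and set
\[
\delta=c_1\big(H\ln(e+H)\big)^{-1/2}.
\]
Then $\delta\le\frac18$, $\delta^2\le\tau/2$ and
$H\delta^2\ln(1/\delta)\le C$.

Given $x_0\in C_{2,3,1}$, solve $X'(t)=b(X(t),t)$, $X(0)=x_0$, backward in
time. As long as $t\ge-\delta^2$ and the $(r,z)$ coordinates of $X$ remain
in $\Sigma_{3/4}$, we have $|X(t)-x_0|\le C_2H\delta^2\le\frac18$. They
therefore remain there on all of $[-\delta^2,0]$. For $|y|\le1$ and
$-1\le s\le0$ define
\[
g(y,s)=\Gamma(x,t),\qquad t=\delta^2s,\quad x=X(t)+\delta y .
\]
The points $(x,t)$ that occur here have $(r,z,t)\in Q_{1/4}$. So
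$|g|\le C\Lambda$, by \eqref{Gbound} and $|\Gamma|\le4|v_\theta|$. Equation
\eqref{Gamma} becomes $\partial_sg+\beta\cdot\nabla_yg=\Delta_yg$, with
\[
\beta=\delta\Big(b(x,t)-b(X(t),t)+\frac2re_r\Big).
\]
By \eqref{loglip}, $|\beta|\le C_2H\delta^2\ln(1/\delta)+2\delta\le C$.
Lemma \ref{gradlem} and \eqref{curl} now give
\[
(|\omega_r|+|\omega_z|)(x_0,0)\le|\nabla\Gamma(x_0,0)|
=\frac{|\nabla g(0,0)|}{\delta}\le C\Lambda\big(H\ln(e+H)\big)^{1/2}.
\]

\head{Re-scaling:} For general $R$, \eqref{scaling} turns this into
\[
R^2(|\omega_r|+|\omega_z|)\le CR\Lambda\big(R^2H\ln(e+R^2H)\big)^{1/2},
\]
which is (iii). \qed

\head{Proof of Theorem \ref{main}:}
The energy inequality reads
\[
\|v(\cdot,t)\|_{L^2}^2+2\int_0^t\|\nabla v\|_{L^2}^2\,ds\le E .
\]
Given $(x,t)$, let $\eps=\eps(r)$ and take
\[
R=r/2,\qquad K=E,\qquad D=\eps^2E,\qquad\tau=R^3/E .
\]
Then $\tau\le R^2$ and $\tau<t$. After a translation in $z$ and in time,
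Theorem \ref{local} applies at $(x,t)$, with
\[
W=\eps E^{3/2}R^{-7/2},\qquad V=\eps^{1/2}ER^{-2}.
\]
Since $(R/E)^{1/2}\le\eps\le2$, we have $K^{1/2}R^{-3/2}\le2V$ and
$\tau^{-1}\le W$. Hence $H\le2W$ and $R^2H\le C(E/r)^{3/2}$. By Proposition
\ref{maxpr}, $\Lambda\le Cr^{-1}\min\{M,E/r\}$. Substituting these bounds in
Theorem \ref{local} gives (i), (ii) and (iii). \qed

\section{Lower bounds for the local exponents}

To prove Theorem \ref{sharp} we send a pair of thin, anti-parallel vortex
rings into the hollow cylinder. For the Euler equations this configuration
was studied by S. Childress, A.~D. Gilbert \& P. Valiant \cite{CGV},
K. Choi \& I.-J. Jeong \cite{CJ}, S. Gustafson, E. Miller \& T.-P. Tsai
\cite{GMT}, and K. Egamberganov \& Y. Yao \cite{EY}. Playing the kinetic
energy against a monotone moment of the vorticity is an idea of D. Iftimie,
T.~C. Sideris \& P. Gamblin \cite{ISG}. For Euler flows, the monotonicity of
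the moment $Z$ below is due to \cite{CJ}; for its expression through the
velocity see \cite{EY}. What we must show is that rings of thickness $a$ and
speed $Na^{-2}$, with $N$ large but independent of $a$, travel a fixed
distance before viscosity destroys them.

Let $\Pi=\{r>0,\ z>0\}$, with the measure $dr\,dz$. Fix a smooth function
$\varphi\not\equiv0$ on $\R^2$, with $0\le\varphi\le1$, supported in the unit
disc about $(0,2)$. For $0<a\le\frac14$ and $N\ge1$ put
\[
\xi_0(r,z)=\varphi\Big(\frac{r-1}a,\frac za\Big)
-\varphi\Big(\frac{r-1}a,-\frac za\Big).
\]
Let $w_0$ be the finite energy, divergence free field with curl
$-Na^{-3}r\xi_0e_\theta$. It is axis symmetric, has no swirl, and lies in
every $H^k(\R^3)$. By \cite{L,UY,LMNP}, such data generate a global solution
$w=w_re_r+w_ze_z$ of \eqref{NS}, which is smooth in $t\ge0$ with values in
every $H^k$. Write
\[
\zeta=\partial_rw_z-\partial_zw_r=Na^{-3}r\xi .
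\]
Then $\xi$ solves \eqref{Omega} with $b=w$ and $\Gamma=0$. By uniqueness,
$\xi$ and $w_z$ are odd in $z$. The operator $\Delta+\frac2r\partial_r$ is
the Laplacian of $\R^5$ acting on functions of $(r,z)$, so the maximum
principle gives
\[
0\le\xi\le1\quad\text{in }\Pi .
\]
The vorticity has compact support initially, and all derivatives of $w$ are
bounded on finite time intervals. Hence the vorticity and its derivatives
decay faster than any power of $|x|$. Define
\[
\cE(t)=\int_\Pi r|w|^2,\qquad Z(t)=\int_\Pi z\zeta,\qquad
I(t)=\int_\Pi\frac{w_r^2}r .
\]
Thus $\|w\|^2_{L^2(\R^3)}=4\pi\cE$, and the energy identity reads
\begin{equation}\label{enid}
\cE'=-2\int_\Pi r\zeta^2 .
\end{equation}

\begin{lemma}\label{moments}
With constants independent of $a$ and $N$:
\begin{itemize}
\item[(a)] $Z'\le-I$ and $0\le Z(t)\le Z(0)\le CN$;
\item[(b)] $\cE^3\le2IZ^2\int_\Pi r^4\zeta^2$;
\item[(c)] $cN^2a^{-2}\le\cE(0)\le CN^2a^{-2}$.
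\end{itemize}
\end{lemma}

\begin{proof}
(a) The equation for $\zeta$ is
\[
\partial_t\zeta+\partial_r(w_r\zeta)+\partial_z(w_z\zeta)
=\partial_r\big(r^{-1}\partial_r(r\zeta)\big)+\partial_z^2\zeta .
\]
Multiply by $z$ and integrate over $\Pi$. We have $\zeta=0$ on
$\partial\Pi$, and $r^{-1}\partial_r(r\zeta)=2Na^{-3}\xi\ge0$ at $r=0$.
Hence $Z'\le\int_\Pi w_z\zeta$. Since $\Div w=0$,
\[
w_z\zeta=\tfrac12\partial_r(w_z^2-w_r^2)-\partial_z(w_rw_z)-w_r^2/r .
\]
As $w_r=0$ at $r=0$ and $w_z=0$ at $z=0$, the integral of the right side is
$-\frac12\int_0^\infty w_z(0,z)^2dz-I\le-I$. The bound on $Z(0)$ is
immediate from the definition of $\xi_0$.

(b) Let $\psi(r,z)=r\int_0^zw_r(r,s)\,ds$. Then $\partial_z\psi=rw_r$,
$\partial_r\psi=-rw_z$, and $\psi=0$ on $\partial\Pi$. Hardy's inequality in
$z$ gives
\begin{equation}\label{hardy}
\|r^{-1/2}z^{-1}\psi\|_{L^2(\Pi)}\le2\|r^{1/2}w_r\|_{L^2(\Pi)} .
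\end{equation}
Integration by parts shows that $\cE=\int_\Pi\psi\zeta$. There is no
contribution from infinity, because $|\psi||w|/z$ is integrable by
\eqref{hardy}. By the Cauchy-Schwarz inequality, and by integrating
$\partial_r(\psi^2/r)\le2|\psi||w_z|$ from $r=0$,
\[
\frac{\psi^2}{r^3z}\le g_1(r):=\frac1r\int_0^\infty w_r^2\,dz,\qquad
\frac{\psi^2}{rz}\le g_2(z):=\frac2z\int_0^\infty|\psi||w_z|\,dr .
\]
Here $\int g_1\,dr=I$, and \eqref{hardy} gives
$\int g_2\,dz\le4\|r^{1/2}w_r\|_2\|r^{1/2}w_z\|_2\le2\cE$. Multiplying the
two bounds, we get $\int_\Pi\psi^4r^{-4}z^{-2}\le2I\cE$. H\"older's
inequality with exponents $4,2,4$ now yields
\[
\cE=\int_\Pi\frac{\psi}{rz^{1/2}}\,(z\zeta)^{1/2}(r^2\zeta)^{1/2}
\le(2I\cE)^{1/4}Z^{1/2}\Big(\int_\Pi r^4\zeta^2\Big)^{1/4}.
\]

(c) Let $t=0$. By \eqref{hardy},
$\cE=\int_\Pi\psi\zeta\le2\cE^{1/2}\|r^{1/2}z\zeta\|_2
\le CNa^{-1}\cE^{1/2}$. In the other direction, $\|\nabla\xi_0\|_2\le C$ and
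$r\ge\frac34$ on the support of $\xi_0$, so
\[
cNa^{-1}\le\int_\Pi\zeta\xi_0
=\int_\Pi(w_r\partial_z\xi_0-w_z\partial_r\xi_0)\le C\cE^{1/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{escape}
There is an absolute constant $N$ such that, for every $0<a\le\frac14$, one
has $w_r(x_*,t_*)>a^{-2}$ at some time $0<t_*\le1$ and some point $x_*$ whose
distance to the axis is $r_*\ge8$.
\end{lemma}

\begin{proof}
Suppose instead that $w_r\le a^{-2}$ for $r\ge8$ and $0<t\le1$. The weight
$h(r)=1+(r-8)_+^5$ is constant for $r\le8$ and satisfies $0\le h'\le5h$ and
$h''\le20h$. Multiply the equation for $\xi$ by $2\xi hr$ and integrate over
$\Pi$. The gradient term and the boundary term at $r=0$ are nonpositive, so
\[
\frac d{dt}\int_\Pi\xi^2hr\le\int_\Pi\xi^2\Big(w_rh'+h''-\frac{h'}r\Big)r
\le25a^{-2}\int_\Pi\xi^2hr .
\]
For $t\le a^2$ it follows that $\int_\Pi\xi^2hr\le Ca^2$, and therefore
\[
\int_\Pi(r+r^4)\zeta^2\le CN^2a^{-4}.
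\]
By \eqref{enid} and Lemma \ref{moments}(c), there is an absolute constant
$0<c_0\le1$ such that $\cE(t)\ge cN^2a^{-2}$ for $t\le c_0a^2$. For these
times Lemma \ref{moments}(a),(b) give
\[
I(t)\ge\frac{c\,(N^2a^{-2})^3}{N^2\cdot N^2a^{-4}}=cN^2a^{-2}.
\]
Hence $cc_0N^2\le\int_0^{c_0a^2}I\,dt\le Z(0)\le CN$. No constant here
depends on $a$ or $N$, so this is false for large $N$.
\end{proof}

\head{Proof of Theorem \ref{sharp}:}
Fix $N$ as in Lemma \ref{escape}, and let $a$ be small. We write $C_a$ for
constants that may depend on $a$. Let $0\le\chi\le1$ be smooth, with
$\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$.

\head{Step 1: A passive swirl.}
Put $\cL=\partial_t+w\cdot\nabla-\Delta+\frac2r\partial_r$. Let $\gamma$ be
the bounded solution of the linear problem
\[
\cL\gamma=0\ \text{ in }\{r>2\}\times(0,t_*],\qquad
\gamma=\xi^3\ \text{ at }r=2,\qquad\gamma=0\ \text{ at }t=0 .
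\]
For $r\ge\frac32$ the function $\xi$ vanishes to infinite order at $t=0$, so
all compatibility conditions hold. Thus $\gamma$, extended by zero to $t<0$,
is smooth in $t$ with values in every $H^k(\{r>2\})$. It is axis symmetric
and odd in $z$, and $|\gamma|\le1$. Since $\cL\xi=\frac4r\partial_r\xi$, we
have in $\Pi$
\[
\cL(\xi^3)=\frac{12}r\xi^2\partial_r\xi-6\xi|\nabla\xi|^2\le\frac6{r^2}\xi^3 .
\]
So $e^{-2t}\xi^3$ is a subsolution in $\{r>2,\ z>0\}$. The comparison
principle and oddness give
\begin{equation}\label{comp}
|\gamma|\ge e^{-2}|\xi|^3\qquad\text{for }r\ge2,\ 0\le t\le t_* .
\end{equation}
Let $\bar\gamma=\chi(r-3)\gamma$, extended by zero to $r<2$. Then
$\cL\bar\gamma$ is supported in $\{2\le r\le3,\ t\ge0\}$.

\head{Step 2: Starting from rest.}
For small $\mu>0$, let $v$ be the strong solution in $\R^3$ of \eqref{NS},
with the smooth force
\[
f=\mu^{-2}\chi'(t/\mu^2)\,w_0+\mu r^{-1}(\cL\bar\gamma)\,e_\theta
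\]
on the right hand side, which vanishes for $t\le-\mu^2$. It is smooth and
axis symmetric. We compare it with
\[
\bar v=\begin{cases}\chi(t/\mu^2)\,w_0,&t\le0,\\
w+\mu r^{-1}\bar\gamma\,e_\theta,&0\le t\le t_*.\end{cases}
\]
This field is continuous in time, and $\|\bar v\|_{H^4}\le C_a$. It solves
the forced equations up to an error $\mathcal R$, where
\[
\mathcal R=\chi^2(w_0\cdot\nabla)w_0-\chi\Delta w_0\ \text{ on }(-\mu^2,0),
\qquad
\mathcal R=-\mu^2r^{-3}\bar\gamma^2e_r\ \text{ on }(0,t_*).
\]
Thus $\int\|\mathcal R\|_{H^3}dt\le C_a\mu^2$. The usual $H^3$ energy
estimate for $u=v-\bar v$ is
\[
\frac d{dt}\|u\|_{H^3}\le C\big(\|\bar v\|_{H^4}+\|u\|_{H^3}\big)\|u\|_{H^3}
+\|\mathcal R\|_{H^3}.
\]
By Gronwall's inequality, if $\mu$ is small then $v$ exists up to $t_*$ and
\begin{equation}\label{close}
\sup_{t\le t_*}\big(\|v-\bar v\|_{H^3}+\|v-\bar v\|_{C^1}\big)\le C_a\mu^2 .
\end{equation}
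From now on $\mu$ is as small as needed, depending on $a$. By \eqref{enid},
Lemma \ref{moments}(c) and \eqref{close}, there is an absolute constant
$C_3\ge1$ with
\begin{equation}\label{envv}
\sup_{t\le t_*}\int_{\R^3}|v|^2dx
+\int_{-\infty}^{t_*}\!\int_{\R^3}|\nabla v|^2dx\,dt\le C_3a^{-2}.
\end{equation}
The form $w_{0,r}\,dr+w_{0,z}\,dz$ is closed in the half plane $r>2$, so
there $w_0$ is the gradient of an axis symmetric function. For $r>3$ the
force can therefore be absorbed into the pressure. Hence $v$ solves the
unforced equations \eqref{NS} in $\{r>3\}\times(-\infty,t_*]$.

\head{Step 3: Locating the rings.}
Let $R_*=\frac25r_*>3$. Apply Theorem \ref{local}(ii) at $(x_*,t_*)$, with
$R=R_*$, $K=D=C_3a^{-2}$ and $\tau=\min\{R_*^2,R_*^3/K\}$. By Lemma
\ref{escape} and \eqref{close},
\[
a^{-2}\le|v(x_*,t_*)|\le C\big(KR_*^{-2}+K^{1/2}R_*^{-3/2}\big)
\le Ca^{-2}R_*^{-3/2}.
\]
So $3<R_*\le C$.

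Next apply Lemma \ref{BS}(a) to $w(\cdot,t_*)$ at $x_*$, on the disc $\cB$ of
radius $\lambda a\le1$:
\[
a^{-2}\le C\lambda^{-1}a^{-2}+C(\lambda a)^{1/2}a^{-3}\|\xi\|_{L^4(\cB)} .
\]
Fix $\lambda$ to be an absolute constant so large that the first term on the
right is at most $\frac12a^{-2}$. Since $|\xi|\le1$, we obtain
$\int_{\cB}|\xi|\ge\int_{\cB}\xi^4\ge c_2a^2$. On the other hand, Lemma
\ref{moments}(a) gives $\int_{\cB}|z||\xi|\le Ca^3$. For a large absolute
constant $C_4$, the integral of $|\xi|$ over $\cB\cap\{|z|\le C_4a\}$ is
therefore at least $\frac12c_2a^2$. As $\cB$ has area $\pi\lambda^2a^2$,
there is a point $(r_1,z_1)\in\cB$ with
\[
|z_1|\le C_4a,\qquad|\xi(r_1,z_1,t_*)|\ge c .
\]
At this point $|\zeta|\ge ca^{-3}$ and, by \eqref{comp}, $|\gamma|\ge c$.
Since $\gamma(r_1,0,t_*)=0$, we have $|\partial_z\gamma|\ge c/a$ somewhere on
the segment from $(r_1,0)$ to $(r_1,z_1)$. For small $a$, this segment and
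the point $x_*$ lie in $C_{2,3,R_*}$. By \eqref{curl} and \eqref{close}, at
time $t_*$,
\begin{equation}\label{lower}
\max_{C_{2,3,R_*}}|\omega_\theta|\ge ca^{-3},\qquad
\max_{C_{2,3,R_*}}|v|\ge a^{-2},\qquad
\max_{C_{2,3,R_*}}|\omega_r|\ge c\mu a^{-1},
\end{equation}
where $\omega=\Curl v$. In particular $v_\theta\not\equiv0$. Also
$|rv_\theta|\le2\mu\le1$ in $C_{1,4,R_*}\times(-\infty,t_*]$.

\head{Re-scaling:}
Let $\ell=a^2/C_3$ and $R=\ell R_*$, so that $ca^2\le R\le Ca^2$. The field
$\ell^{-1}v(x/\ell,\,t_*+t/\ell^2)$ solves \eqref{NS} in
$C_{1,4,R}\times(-\infty,0]$. This change of scale multiplies the left side
of \eqref{envv} by $\ell$, which makes it at most $1$, and it preserves the
supremum of $|rv_\theta|$. The three lower bounds in \eqref{lower} become
\[
c\ell^{-2}a^{-3}\ge cR^{-7/2},\qquad \ell^{-1}a^{-2}\ge cR^{-2},\qquad
c\mu\ell^{-2}a^{-1}\ge c\mu R^{-5/2}.
\]
Since $a$ can be taken arbitrarily small, Theorem \ref{sharp} follows. \qed

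\end{document}
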